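\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LA}{\Lambda^{\mathcal{A}}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\capA}{\operatorname{cap}^{\mathcal{A}}_p}
\newcommand{\SL}{\mathrm{SL}(n)}
\newcommand{\Faff}{\mathcal{F}_{\mathrm{aff}}}

\begin{document}

\title[Affine isoperimetric problems by a change of exponent]{Affine isoperimetric problems by a change of exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mar\'in Sola's theorem that ellipsoids are the only minimizers, at fixed volume, of the affine Poincar\'e--Sobolev constants $\LA_{p,q}$, for all $p>1$ and $1\leq q<p^*$. The Riesz rearrangement inequality for sets shows that equality in the affine P\'olya--Szeg\H{o} principle passes from the exponent $p$ to the exponents $2$ and $1$. The first produces an ellipsoid by linear algebra, and the second leads to the classical isoperimetric theorem. The proof needs neither the $L_p$ Busemann--Petty centroid inequality nor the Brothers--Ziemer theorem. The same idea identifies the extremal sets for the affine $p$-capacity, and gives stability for both problems with the exponent $\max\{2,p\}$ in place of $1680(n+p)$.
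\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p>1$, and put $p^*=np/(n-p)$ if $p<n$ and $p^*=\infty$ otherwise. For a nonempty bounded open set $\Omega\subset\R^n$ and $1\leq q<p^*$, the embedding of $W^{1,p}_0(\Omega)$ into $L^q$ is measured by the positive constant
\[
\Lambda_{p,q}(\Omega)=\inf\big\{\|\nabla v\|_p^p\ :\ v\in W^{1,p}_0(\Omega),\ \|v\|_q=1\big\}.
\]
Symmetrization gives $\Lambda_{p,q}(\Omega)\geq\Lambda_{p,q}(\Omega^\star)$, where $\Omega^\star$ is the centered open ball with the volume of $\Omega$. The cases $q=p$ and $q=1$ are the inequalities of Faber--Krahn and Saint-Venant.

Zhang \cite{Zhang} and Lutwak, Yang and Zhang \cite{LYZ2002} introduced an affine invariant substitute for $\|\nabla f\|_p$. Write $\nabla_yf=\langle\nabla f,y\rangle$, let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let $a_p=\int|\xi_1|^p\,d\sigma(\xi)$. The affine energy is
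\[
\E_p(f)=a_p^{-1/p}\Big(\int_{S^{n-1}}\|\nabla_\xi f\|_p^{-n}\,d\sigma(\xi)\Big)^{-1/n}.
\]
It does not exceed $\|\nabla f\|_p$, and yet it satisfies the affine P\'olya--Szeg\H{o} principle $\E_p(f)\geq\|\nabla f^\star\|_p$, where $f^\star$ is the symmetric decreasing rearrangement \cite{CLYZ}. The corresponding constants are
\[
\LA_{p,q}(\Omega)=\inf\big\{\E_p(v)^p\ :\ v\in W^{1,p}_0(\Omega),\ \|v\|_q=1\big\}.
\]
Their isoperimetric problem was solved by Haddad, Jim\'enez and Montenegro \cite{HJM2021} for $q=p$, and by Mar\'in Sola \cite[Theorem 1.1]{MS} in general. Our purpose is to give a simpler proof of the general result.

\begin{theorem}\label{thm:iso}
For $p>1$, $1\leq q<p^*$ and every nonempty bounded open set $\Omega\subset\R^n$,
\[
\LA_{p,q}(\Omega)\geq\Lambda_{p,q}(\Omega^\star).
\]
The two sides agree if and only if there is an open ellipsoid $E$ with $\Omega\subseteq E$ and $C_p(E\setminus\Omega)=0$.
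\end{theorem}

Here $C_p$ is the Sobolev $p$-capacity. The case $q=1$ is the affine Saint-Venant inequality \cite[Corollary 1.2]{MS}.

The substance of the theorem is the equality statement. The proof in \cite{MS} combines convex symmetrization \cite{AFLT}, the $L_p$ Busemann--Petty centroid inequality with its equality case \cite{LYZ2000}, and the Brothers--Ziemer theorem \cite{BZ}, whose hypothesis is verified through the Euler--Lagrange equation on a ball. One may instead invoke the affine Brothers--Ziemer theorems of Wang \cite{Wang} and Nguyen \cite{Nguyen}, which rest on the same kind of tools. Lin and Xi \cite{LinXi} reach such theorems, under further assumptions, through the equality cases of Steiner symmetrization.

Our proof of Theorem \ref{thm:iso} uses none of these results. Its geometric input is the Riesz inequality for sets, without its equality cases, and the Euclidean isoperimetric theorem. For $r\geq1$ and an origin-symmetric convex body $L$ with the volume of the unit ball $B^n$, consider
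\[
J_r(f,L)=\int_L\int_{\R^n}|\nabla_yf(x)|^r\,dx\,dy .
\]
For a suitable body $L_f$, the number $J_p(f,L_f)$ is a fixed multiple of $\E_p(f)^p$. The Riesz inequality gives $J_r(f,L)\geq J_r(f^\star,B^n)$, and it gives the same comparison with $|\tau|^r$ replaced by $(\tau-s)_+$, for each $s\geq0$. Every power $r>1$ is a mixture of these functions with a strictly positive weight. Hence \emph{equality for the exponent $p$ forces equality for all exponents}. For $r=2$ the inner integral is a quadratic form in $y$, and $L_f$ must be one of its sublevel sets. Once this ellipsoid is mapped to a ball, the exponent $r=1$ says that the superlevel sets of $f$ are isoperimetric.

Several ingredients have earlier sources. Deriving gradient inequalities from the Riesz inequality goes back to Lieb (see \cite[Lemma 7.17]{LL}), and convex functions of differences were treated by Almgren and Lieb \cite{AL}. Haddad and Ludwig \cite{HL} rearranged a function and a body together to prove affine fractional inequalities; see also \cite{LiHuang}. Their equality cases rely on Burchard's theorem \cite{Burchard}, and such information is lost in a local limit. The relation between $\E_p(f)$ and $L_f$ comes from \cite{HJM2016}, and the special role of $p=2$ is known from \cite{ST}. That a single strictly convex function detects equality in the convex order is classical \cite[Section 3.A]{SS}. Splitting an extremal according to its levels is a device used by Burchard and Ferone \cite{BF}. The step that we have not found in the literature is the change of exponent as a means of producing the ellipsoid.

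The method also applies to capacities. For $1<p<n$ and a compact set $K$, let $\capp(K)$ and $\capA(K)$ be the infima of $\|\nabla u\|_p^p$ and $\E_p(u)^p$ over all $u\in C_c^\infty(\R^n)$ with $u\geq1$ on $K$. Let $K^\star$ be the centered closed ball with the volume of $K$. The next inequality is due to Xiao \cite{Xiao}, and its equality case is \cite[Theorem 1.5]{MS}.

\begin{theorem}\label{thm:cap}
If $1<p<n$ and $K$ is compact with $|K|>0$, then $\capA(K)\geq\capp(K^\star)$. The two sides agree if and only if there is a closed ellipsoid $E$ with $E\subseteq K$ and $C_p(K\setminus E)=0$.
\end{theorem}

Finally, the change of exponent can be made quantitative. Let $\Faff(S)$ be the infimum of $|S\triangle E|/|S|$ over ellipsoids $E$ with $|E|=|S|$.

\begin{theorem}\label{thm:stab}
Let $\beta=\max\{2,p\}$. Under the hypotheses of Theorems \ref{thm:iso} and \ref{thm:cap}, respectively,
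\[
\LA_{p,q}(\Omega)\geq\big(1+c\,\Faff(\Omega)^\beta\big)\Lambda_{p,q}(\Omega^\star),\qquad
\capA(K)\geq\big(1+c'\,\Faff(K)^\beta\big)\capp(K^\star),
\]
with $c=c(n,p,q)>0$ and $c'=c'(n,p)>0$.
\end{theorem}

For $p\neq2$ this improves \cite[Theorem 1.7(i),(ii)]{MS}, where $\beta=1680(n+p)$, and it does not require B\"or\"oczky's stability theorem \cite{Boroczky}. We do not revisit the remaining results of \cite{MS}, such as the affine Kohler-Jobin inequality.

Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:exponent} contains the change of exponent, and Section \ref{sec:existence} the existence of a minimizer. Theorems \ref{thm:iso} and \ref{thm:cap} follow in Section \ref{sec:iso}. Section \ref{sec:stab}, on which nothing else depends, proves Theorem \ref{thm:stab}.

\section{Background and preliminaries}\label{sec:prelim}

We write $B^n$ for the closed unit ball, $\omega_n$ for its volume, and $\chi_F$ for the indicator function of a set $F$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero.

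\subsection{Sobolev functions, rearrangements and capacities}
Let $X_p$ be the class of nonnegative $f\in W^{1,1}_{\mathrm{loc}}(\R^n)$ with $\nabla f\in L^p$ and $|\{f>t\}|<\infty$ for all $t>0$. For $f\in X_p$, the rearrangement $f^\star$ is the radial function with $\{f^\star>t\}=\{f>t\}^\star$ for $t>0$. We rely on four textbook facts.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.2em]
\item\label{f:riesz} \emph{The Riesz inequality} \cite[Theorem 3.7]{LL}. For measurable sets $F,G,L$ of finite measure,
\[
\int_L\int_{\R^n}\chi_F(x+y)\chi_G(x)\,dx\,dy\leq\int_{L^\star}\int_{\R^n}\chi_{F^\star}(x+y)\chi_{G^\star}(x)\,dx\,dy .
\]
\item\label{f:iso} \emph{The coarea formula and the isoperimetric theorem} \cite[Theorem 3.40]{AFP}, \cite[Theorem 14.1]{Maggi}. With $P$ denoting perimeter, $\|\nabla f\|_1=\int_0^\infty P(\{f>t\})\,dt$ for $f\in X_p$. If $0<|F|<\infty$, then $P(F)\geq P(F^\star)$, with equality only if $F$ is a ball up to a null set.
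\item\label{f:sob} \emph{Rearrangement preserves Sobolev classes} \cite[Chapter 3]{Baernstein}. If $f\in X_p$, then $f^\star\in X_p$. If also $f\in W^{1,p}_0(\Omega)$, then $f^\star\in W^{1,p}_0(\Omega^\star)$.
\item\label{f:qe} \emph{Quasicontinuous representatives} \cite[Chapter 4]{HKM}. Every $u\in W^{1,p}_{\mathrm{loc}}(\R^n)$ has a quasicontinuous representative $\tilde u$. If $u\geq t$ a.e.\ in an open set, then $\tilde u\geq t$ q.e.\ there. A function $u\in W^{1,p}(\R^n)$ lies in $W^{1,p}_0(\Omega)$ if and only if $\tilde u=0$ q.e.\ outside $\Omega$.
\end{enumerate}

Here q.e.\ means outside a set $N$ with $C_p(N)=0$, where $C_p(N)$ is the infimum of $\|u\|_p^p+\|\nabla u\|_p^p$ over $u\in W^{1,p}(\R^n)$ with $u\geq1$ a.e.\ near $N$. Such sets are Lebesgue null, and they are preserved by countable unions and invertible affine maps.

\subsection{The affine energy}
Since $\E_p(|v|)=\E_p(v)$, it suffices to consider nonnegative functions. For nonzero $f\in X_p$, the map $y\mapsto\|\nabla_yf\|_p$ is a norm. Indeed, if it vanished at some $y\neq0$, then $f$ would be invariant under translations along $y$, and each superlevel set would have zero or infinite measure. Let $L_f$ be the origin-symmetric convex body with radial function
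\[
\rho_f(\xi)=\frac{a_p^{1/p}\,\E_p(f)}{\|\nabla_\xi f\|_p},\qquad\xi\in S^{n-1}.
\]
Then $\int\rho_f^n\,d\sigma=1$, that is, $|L_f|=\omega_n$. With $b_r=n\omega_na_r/(n+r)$, polar coordinates give
\begin{equation}\label{eq:J}
J_r(f,B^n)=b_r\|\nabla f\|_r^r,\qquad J_p(f,L_f)=b_p\,\E_p(f)^p .
\end{equation}
Moreover, $\int\|\nabla_\xi f\|_p^p\,d\sigma=a_p\|\nabla f\|_p^p$, so that
\begin{equation}\label{eq:grad}
\|\nabla f\|_p^p=\E_p(f)^p\int_{S^{n-1}}\rho_f^{-p}\,d\sigma .
\end{equation}
By Jensen's inequality, $\E_p(f)\leq\|\nabla f\|_p$. Finally, for $A\in\SL$ we have $\|\nabla_y(f\circ A)\|_r=\|\nabla_{Ay}f\|_r$. As $\E_p(f)$ depends only on the volume of the unit ball of the norm above,
\[
\E_p(f\circ A)=\E_p(f),\qquad L_{f\circ A}=A^{-1}L_f,\qquad J_r(f\circ A,A^{-1}L)=J_r(f,L).
\]

\section{The change of exponent}\label{sec:exponent}

For $s\geq0$ put
\[
I_s(f,L)=\int_L\int_{\R^n}\big(\nabla_yf(x)-s\big)_+\,dx\,dy .
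\]
For $r>1$ we have $\tau_+^r=r(r-1)\int_0^\infty(\tau-s)_+s^{r-2}\,ds$. Hence, when $L=-L$, the following identities hold in $[0,\infty]$:
\begin{equation}\label{eq:mixture}
J_r(f,L)=2r(r-1)\int_0^\infty I_s(f,L)\,s^{r-2}\,ds\quad(r>1),\qquad J_1(f,L)=2\lim_{s\downarrow0}I_s(f,L).
\end{equation}

\begin{lemma}\label{lem:key}
Let $f\in X_p$ and let $L$ be an origin-symmetric convex body with $|L|=\omega_n$. Then
\[
I_s(f,L)\geq I_s(f^\star,B^n)\quad(s\geq0),\qquad J_r(f,L)\geq J_r(f^\star,B^n)\quad(r\geq1).
\]
If the second inequality is an equality for $r=p$, then it is an equality for every $r\geq1$.
\end{lemma}

\begin{proof}
For $h>0$, define $I_s^h$ like $I_s$, with $\nabla_yf(x)$ replaced by $(f(x+hy)-f(x))/h$. Let $F_t=\{f>t\}$. Since
\[
\big(f(x+hy)-f(x)-hs\big)_+=\int_0^\infty\chi_{F_{t+hs}}(x+hy)\big(1-\chi_{F_t}(x)\big)\,dt,
\]
we have
\[
h\,I_s^h(f,L)=\int_0^\infty\Big(\omega_n|F_{t+hs}|-\int_L\int_{\R^n}\chi_{F_{t+hs}}(x+hy)\chi_{F_t}(x)\,dx\,dy\Big)dt .
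\]
Thus \ref{f:riesz}, applied with the set $hL$, gives $I_s^h(f,L)\geq I_s^h(f^\star,B^n)$.

The difference quotient equals $\int_0^1\nabla_yf(x+\theta hy)\,d\theta$ for a.e.\ $x$, so $I_s(f,L)\geq I_s^h(f,L)$ by Jensen's inequality. The function $f^\star$ is radial and monotone, hence differentiable a.e., so $\liminf_{h\to0}I_s^h(f^\star,B^n)\geq I_s(f^\star,B^n)$ by Fatou's lemma. This proves the first inequality, and the second follows from \eqref{eq:mixture}.

If $J_p(f,L)=J_p(f^\star,B^n)$, this common value is finite, and \eqref{eq:mixture} forces $I_s(f,L)=I_s(f^\star,B^n)$ for a.e.\ $s>0$. Using \eqref{eq:mixture} once more gives equality for every $r\geq1$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every nonzero $f\in X_p$ satisfies $\E_p(f)\geq\|\nabla f^\star\|_p$. If equality holds, there is $A\in\SL$ such that $\{f\circ A>t\}$ is a ball, up to a null set, for a.e.\ $t\in(0,\operatorname{ess\,sup}f)$.
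\end{proposition}

\begin{proof}
Let $L=L_f$. By \eqref{eq:J}, the inequality is the case $r=p$ of Lemma \ref{lem:key}. Assume that it is an equality.

To keep the integrals with $r=2$ and $r=1$ finite, we first restrict to a set of levels. For a closed set $Z\subseteq[0,\infty)$ let
\[
f_Z=\psi\circ f,\qquad\psi(t)=|Z\cap[0,t]| .
\]
Both $f_Z$ and $f-f_Z$ are continuous nondecreasing functions of $f$, so their rearrangements are the same functions of $f^\star$. They belong to $X_p$, and by the chain rule their gradients are $\chi_Z(f)\nabla f$ and $(1-\chi_Z(f))\nabla f$. Therefore each side of $J_p(f,L)=J_p(f^\star,B^n)$ is the sum of the corresponding quantities for $f_Z$ and $f-f_Z$. Lemma \ref{lem:key} applies to both summands, so both give equality. By its last assertion,
\begin{equation}\label{eq:all}
J_r(f_Z,L)=J_r(f_Z^\star,B^n)\qquad\text{for all }r\geq1\text{ and all closed }Z.
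\end{equation}

\emph{The exponent $2$.} Write $f^\star(x)=\varphi(|x|)$, where $\varphi$ is nonincreasing, nonconstant and locally absolutely continuous on $(0,\infty)$. Choose a compact set $Y\subset(0,\infty)$ of positive measure on which $\varphi'$ exists and is negative and bounded. Let $Z=\varphi(Y)$. A monotone function does not repeat a value taken at a point of nonzero derivative, so $\nabla f_Z^\star=\chi_Y(|x|)\nabla f^\star$. Thus $0<\|\nabla f^\star_Z\|_2<\infty$, and by \eqref{eq:all}, $y\mapsto\|\nabla_yf_Z\|_2^2$ is a finite quadratic form. It is positive definite because $f_Z\neq0$.

Replacing $f$ by $f\circ A$ for a suitable $A\in\SL$, which leaves $f^\star$ and $Z$ unchanged, we may assume that this form is $\kappa|y|^2$ with $\kappa>0$. By \eqref{eq:all} and Lemma \ref{lem:key},
\[
\kappa\int_L|y|^2\,dy=J_2(f_Z,L)=J_2(f_Z^\star,B^n)\leq J_2(f_Z,B^n)=\kappa\int_{B^n}|y|^2\,dy .
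\]
Since $|L|=|B^n|$, and $|y|$ is larger on $L\setminus B^n$ than on $B^n\setminus L$, it follows that $L=B^n$.

\emph{The exponent $1$.} Now take $Z=[\tau,\infty)$ with $\tau>0$. By \eqref{eq:all} and \eqref{eq:J},
\[
\|\nabla(f-\tau)_+\|_1=\|\nabla(f^\star-\tau)_+\|_1 ,
\]
and these norms are finite because $|\{f>\tau\}|<\infty$. By \ref{f:iso}, $P(\{f>t\})=P(\{f>t\}^\star)$ for a.e.\ $t>\tau$, and for such $t$ the set $\{f>t\}$ is null or a ball up to a null set. Let $\tau\to0$.
\end{proof}

\section{Existence of extremals}\label{sec:existence}

For nonnegative $v\in W^{1,p}_0(\Omega)\setminus\{0\}$, Proposition \ref{prop:rigid} and \ref{f:sob} give
\begin{equation}\label{eq:chain}
\E_p(v)^p\geq\|\nabla v^\star\|_p^p\geq\Lambda_{p,q}(\Omega^\star)\,\|v\|_q^p\qquad(1\leq q<p^*).
\end{equation}
This is the inequality in Theorem \ref{thm:iso}. It also supplies the compactness needed for a minimizer, so that no other affine inequality has to be quoted. The two arguments below are adapted from \cite[Section 3]{MS}; see also \cite{HJM2021}.

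\begin{lemma}\label{lem:compact}
Let $f_k\in X_p$ satisfy $\sup_k\E_p(f_k)<\infty$ and $\|\nabla_\xi f_k\|_p\geq c>0$ for all $k$ and all $\xi\in S^{n-1}$. Then $(\nabla f_k)$ is bounded in $L^p$. If $\nabla f_k\rightharpoonup\nabla f$ in $L^p$ for some nonzero $f\in X_p$, then $\E_p(f)\leq\liminf_k\E_p(f_k)$.
\end{lemma}

\begin{proof}
The hypotheses give $\rho_{f_k}\leq R$ with $R$ independent of $k$. Being convex and symmetric, $L_{f_k}$ lies in a slab of width $2\min\rho_{f_k}$. Hence $\omega_n\leq2(2R)^{n-1}\min\rho_{f_k}$, and \eqref{eq:grad} bounds $\|\nabla f_k\|_p$. Weak convergence gives $\|\nabla_\xi f\|_p^{-n}\geq\limsup_k\|\nabla_\xi f_k\|_p^{-n}$. The functions on the right are bounded by $c^{-n}$, so the last assertion follows from Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop:attain}
The infimum defining $\LA_{p,q}(\Omega)$ is attained by a nonnegative function.
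\end{proposition}

\begin{proof}
Take a minimizing sequence $v_k\geq0$ with $\|v_k\|_q=1$, and fix $m\in(q,p^*)$. By \eqref{eq:chain} with $m$ in place of $q$, the sequence is bounded in $L^m$. Interpolating $L^q$ between $L^1$ and $L^m$ gives $\inf_k\|v_k\|_1>0$. For $v\in W^{1,p}_0(\Omega)$ and $\xi\in S^{n-1}$, integration along lines gives
\begin{equation}\label{eq:lines}
\|v\|_1\leq\operatorname{diam}(\Omega)\,\|\nabla_\xi v\|_1\leq\operatorname{diam}(\Omega)\,|\Omega|^{1-1/p}\,\|\nabla_\xi v\|_p .
\end{equation}
So Lemma \ref{lem:compact} applies. A subsequence converges weakly in $W^{1,p}_0(\Omega)$ and, by the Rellich--Kondrachov theorem, strongly in $L^q$. Its limit is a minimizer.
\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The inequality is \eqref{eq:chain}. If $\Omega\subseteq E$ and $C_p(E\setminus\Omega)=0$ for an open ellipsoid $E$, then $|E|=|\Omega|$, and $W^{1,p}_0(\Omega)=W^{1,p}_0(E)$ by \ref{f:qe}. Affine invariance and $\E_p\leq\|\nabla\cdot\|_p$ give $\LA_{p,q}(\Omega)=\LA_{p,q}(\Omega^\star)\leq\Lambda_{p,q}(\Omega^\star)$, so equality holds.

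Now assume equality, and let $u\geq0$ be a minimizer with $\|u\|_q=1$. By \eqref{eq:chain},
\[
\E_p(u)^p=\|\nabla u^\star\|_p^p=\Lambda_{p,q}(\Omega^\star).
\]
After a volume-preserving linear change of variables, Proposition \ref{prop:rigid} provides levels $t_k\downarrow0$ and open balls $U_k$ equal to $\{u>t_k\}$ up to null sets. These balls increase and have volume at most $|\Omega|$. Their union $U$ is therefore an open ball, equal to $\{u>0\}$ up to a null set. By \ref{f:qe}, $\tilde u\geq t_k$ q.e.\ in $U_k$, while $\tilde u=0$ q.e.\ outside $\Omega$. Hence $C_p(U\setminus\Omega)=0$.

The function $u^\star$ vanishes outside the ball $U^\star$, so it lies in $W^{1,p}_0(U^\star)$, and $\Lambda_{p,q}(U^\star)\leq\Lambda_{p,q}(\Omega^\star)$. On balls of radius $R$, the constant $\Lambda_{p,q}$ is proportional to $R^{\,n-p-np/q}$, and this exponent is negative because $q<p^*$. Thus $|U|\geq|\Omega|$, and consequently $|\Omega\setminus U|=0$. As $\Omega$ is open and $U$ is an open ball, $\Omega\subseteq U$. Undoing the change of variables turns $U$ into the required ellipsoid.
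\end{proof}

For the capacity we argue at the top level instead of the bottom one. Let $D^{1,p}=\{u\in L^{p^*}:\nabla u\in L^p\}$, normed by $\|\nabla u\|_p$, and let $\mathcal W(K)$ consist of the $u\in D^{1,p}$ with $\tilde u\geq1$ q.e.\ on $K$. This convex set is the closure of the smooth competitors \cite[Chapters 2 and 4]{HKM}, and so it is weakly closed. The energy $\E_p$ is continuous on $D^{1,p}\setminus\{0\}$, since the directional norms converge uniformly along convergent sequences. Truncation does not increase any of these norms. Hence both capacities are infima over the $u\in\mathcal W(K)$ with $0\leq u\leq1$.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
For such a $u$, let $V_u$ be the centered closed ball of volume $|\{u=1\}|\geq|K|$. Then $u^\star\in\mathcal W(V_u)$, and Proposition \ref{prop:rigid} gives
\begin{equation}\label{eq:capchain}
\E_p(u)^p\geq\|\nabla u^\star\|_p^p\geq\capp(V_u)\geq\capp(K^\star).
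\end{equation}
This proves the inequality. If $E\subseteq K$ is a closed ellipsoid with $C_p(K\setminus E)=0$, then $\mathcal W(K)=\mathcal W(E)$ and $|K|=|E|$. Equality follows from affine invariance as before.

Next we find a minimizer. A minimizing sequence $0\leq u_k\leq1$ is bounded in $L^{p^*}$, by \eqref{eq:capchain} and the Sobolev inequality for $u_k^\star$. Fix $d>\operatorname{diam}K$. For $\xi\in S^{n-1}$ the sets $K+jd\xi$, $j\in\mathbb N$, are disjoint. So there is $N$, independent of $k$ and $\xi$, such that $u_k$ has mean at most $\frac12$ on one of them with $j\leq N$. For that $j$,
\[
\tfrac12|K|\leq\int_K|u_k(x)-u_k(x+jd\xi)|\,dx\leq Nd\,|K|^{1-1/p}\,\|\nabla_\xi u_k\|_p .
\]
By Lemma \ref{lem:compact}, a subsequence converges weakly to a minimizer $u\in\mathcal W(K)$ with $0\leq u\leq1$.

If $\capA(K)=\capp(K^\star)$, then \eqref{eq:capchain} consists of equalities for this $u$. The capacity of a ball of radius $R$ is proportional to $R^{n-p}$, so $|\{u=1\}|=|K|$. After a volume-preserving linear change of variables, Proposition \ref{prop:rigid} provides $t_k\uparrow1$ and decreasing closed balls $E_k$ equal to $\{u>t_k\}$ up to null sets. Their intersection $E$ is a closed ball of volume $|K|$. By \ref{f:qe}, $\tilde u\leq t_k<1$ q.e.\ outside $E_k$, so $C_p(K\setminus E)=0$. Then $|E\setminus K|=0$, and $E\subseteq K$ because $K$ is closed.
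\end{proof}

\section{Stability of the affine inequalities}\label{sec:stab}

This section uses three further published results. By John's theorem \cite{John}, every origin-symmetric convex body lies between a centered ellipsoid $E$ and $\sqrt nE$. By convex symmetrization \cite[Theorem 3.1]{AFLT}, if $Q$ is an origin-symmetric convex body with support function $h_Q$, and $f\in W^{1,p}(\R^n)$ is nonnegative with compact support, then
\begin{equation}\label{eq:convex}
\int_{\R^n}h_Q(\nabla f)^p\,dx\geq\Big(\frac{|Q|}{\omega_n}\Big)^{p/n}\|\nabla f^\star\|_p^p .
\end{equation}
Finally, let $\mathcal F$ be defined like $\Faff$, with balls in place of ellipsoids. The Euclidean stability theorems \cite{BDV,FZ} and \cite{DPMM,Muk} state that
\begin{equation}\label{eq:euclid}
\Lambda_{p,q}(\Omega)\geq\big(1+c_0\,\mathcal F(\Omega)^2\big)\Lambda_{p,q}(\Omega^\star),\qquad
\capp(K)\geq\big(1+c_1\,\mathcal F(K)^2\big)\capp(K^\star),
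\end{equation}
with $c_0=c_0(n,p,q)>0$ and $c_1=c_1(n,p)>0$. The second is proved for open sets. It passes to compact sets through the neighborhoods $\{\operatorname{dist}(\cdot,K)<t\}$, whose volume, capacity and asymmetry converge to those of $K$ as $t\to0$.

Below, $C$ denotes positive constants depending only on $n$ and $p$, and $\beta=\max\{2,p\}$.

\begin{proposition}\label{prop:stab}
Let $f\in W^{1,p}(\R^n)$ be nonnegative, nonzero and compactly supported. Suppose that $\E_p(f)^p\leq(1+\varepsilon)\|\nabla f^\star\|_p^p$ with $0<\varepsilon\leq1$. Then, for some $A\in\SL$,
\[
\|\nabla(f\circ A)\|_p^p\leq\big(1+C\varepsilon^{2/\beta}\big)\,\E_p(f)^p .
\]
\end{proposition}

\begin{proof}
We first pass to a function with bounded gradient. Let $L=L_f$. As in \cite{HJM2016}, let $Q$ be its $L_p$ centroid body, given by $h_Q(z)^p=b_p^{-1}\int_L|\langle z,y\rangle|^p\,dy$, so that $J_p(v,L)=b_p\int h_Q(\nabla v)^p\,dx$ for every $v\in X_p$. Let $\lambda$ be the radius of $Q^\star$. By \eqref{eq:J} and \eqref{eq:convex}, $\lambda^p\leq1+\varepsilon$.

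Put $g=(1-\|\cdot\|_Q)_+$, where $\|\cdot\|_Q$ is the norm with unit ball $Q$. Then $h_Q(\nabla g)=1$ a.e.\ in $Q$, and $g^\star(x)=(1-|x|/\lambda)_+$. Hence
\begin{equation}\label{eq:cone}
J_p(g,L)-J_p(g^\star,B^n)=b_p|Q|\,(1-\lambda^{-p})\leq C\varepsilon .
\end{equation}

Replacing $f$ by $f\circ A$ replaces $L$, $Q$, $g$ by $A^{-1}L$, $A^{-1}Q$, $g\circ A$. By John's theorem we may thus assume that $L$, and with it $Q$, lies between $C^{-1}B^n$ and $CB^n$. Then $|\nabla g|\leq C$, and $C^{-1}\leq\|\nabla_\xi g\|_2\leq C$ on $S^{n-1}$; the lower bound is \eqref{eq:lines} with the exponent $2$. After one more such replacement, with $\|A\|,\|A^{-1}\|\leq C$, we keep these bounds and also have $\|\nabla_yg\|_2^2=\kappa|y|^2$ with $\kappa\geq C^{-1}$.

Let $D(s)=I_s(g,L)-I_s(g^\star,B^n)$. This function is nonnegative by Lemma \ref{lem:key}, and it vanishes for $s\geq C$. It is $C$-Lipschitz on $[0,\infty)$, since $g$ and $g^\star$ have supports of volume $|Q|\leq C$. By \eqref{eq:mixture} and \eqref{eq:cone},
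\[
\int_0^\infty D(s)\,s^{p-2}\,ds\leq C\varepsilon .
\]
If $p\leq2$, this gives $\int_0^\infty D\leq C\varepsilon$. If $p>2$, take $\delta=\varepsilon^{1/p}$ and use $D(s)\leq D(s+\delta)+C\delta$ on $(0,\delta)$ to obtain
\[
\int_0^\infty D\leq C\delta^2+2\int_\delta^\infty D\leq C\delta^2+C\delta^{2-p}\varepsilon\leq C\varepsilon^{2/p}.
\]
In both cases, Lemma \ref{lem:key} and \eqref{eq:mixture} yield
\[
\kappa\Big(\int_L|y|^2\,dy-\int_{B^n}|y|^2\,dy\Big)\leq J_2(g,L)-J_2(g^\star,B^n)=4\int_0^\infty D\leq C\varepsilon^{2/\beta}.
\]
In terms of $w=\rho_f^n$, this says that $\int w^{1+2/n}\,d\sigma\leq1+C\varepsilon^{2/\beta}$. We also have $\int w\,d\sigma=1$ and $C^{-1}\leq w\leq C$. On this interval the second derivatives of $t^{-p/n}$ and $t^{1+2/n}$ lie between positive constants. Taylor's formula at $t=1$ therefore gives
\[
\int w^{-p/n}\,d\sigma-1\leq C\int(w-1)^2\,d\sigma\leq C\Big(\int w^{1+2/n}\,d\sigma-1\Big)\leq C\varepsilon^{2/\beta},
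\]
and \eqref{eq:grad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $\Faff\leq2$, we may assume that $\LA_{p,q}(\Omega)<2\Lambda_{p,q}(\Omega^\star)$. Let $0<\varepsilon\leq1$ satisfy $\LA_{p,q}(\Omega)<(1+\varepsilon)\Lambda_{p,q}(\Omega^\star)$. Choose $v\geq0$ in $W^{1,p}_0(\Omega)$ with $\|v\|_q=1$ and $\E_p(v)^p\leq(1+\varepsilon)\Lambda_{p,q}(\Omega^\star)$. By \eqref{eq:chain}, Proposition \ref{prop:stab} applies to $v$, and
\[
\Lambda_{p,q}(A^{-1}\Omega)\leq\|\nabla(v\circ A)\|_p^p\leq\big(1+C\varepsilon^{2/\beta}\big)\Lambda_{p,q}(\Omega^\star).
\]
Now \eqref{eq:euclid} gives $c_0\,\Faff(\Omega)^2\leq c_0\,\mathcal F(A^{-1}\Omega)^2\leq C\varepsilon^{2/\beta}$. Letting $\varepsilon$ decrease to $\LA_{p,q}(\Omega)/\Lambda_{p,q}(\Omega^\star)-1$ proves the first inequality.

For the second, take $v=\min\{|u|,1\}$, where $u\in C_c^\infty(\R^n)$ satisfies $u\geq1$ on $K$ and $\E_p(u)^p\leq(1+\varepsilon)\capp(K^\star)$. Use \eqref{eq:capchain} in place of \eqref{eq:chain}, the bound $\capp(A^{-1}K)\leq\|\nabla(v\circ A)\|_p^p$, and the second inequality in \eqref{eq:euclid}.
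\end{proof}

\end{document}
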